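# The growth of the number of components of the moduli space of surfaces of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed irregularity q, in particular for regular surfaces, we show that the number of connected components of the moduli space of surfaces of general type with K² = 8χ grows at least exponentially in χ. The same holds at every large lattice point of a sector around this line. We also prove the upper bound exp(O(K² log K²)) for the number of irreducible components. When q is unrestricted, this order is attained throughout the sector. Finally, for surfaces isogenous to a product, of unmixed type and fixed irregularity, the order of growth is exp(Θ(√χ)).

## 1. Introduction

We work over ℂ. Let $\mathcal M_{y,x}$ be Gieseker's coarse moduli space of canonical models of surfaces of general type with $K^2=y$ and $\chi=x$. Let $\gamma(x,y)\le\iota(x,y)$ be its numbers of connected and irreducible components. Let $\gamma^q(x,y)\le \iota^q(x,y)$ count the components whose surfaces have irregularity $q$.

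### Previous results

Catanese [C92] proved the upper bounds
$$\iota^0(x,y)\le y^{77y^2},\qquad \iota(x,y)\le 6^{(y+5/9)^{15}}.$$
The following lower bounds hold along special sequences of invariants.

- Manetti [Ma] obtained $y^{\frac15\ln y}$ components, using simply connected surfaces.
- Lönne and Penegini [LP1] obtained $2^{\frac29(\ln x)^3}$ components with $y=8x$ and any fixed $q$, using surfaces isogenous to a product.
- In [LP2] they improved this, for $q=0$, to $2^{x^{\alpha}}$ for every $\alpha<1/2$. The arXiv version also displays the bound $Cy^{\sqrt y}$; its proof gives $y^{y^\alpha}$ for $\alpha<1/2$.

To my knowledge, [LP2] is the best previous lower bound for regular surfaces and [C92] the best previous upper bound.

### New results

**Theorem A.** There are constants $\varepsilon>0$ and $x_0$ with the following property. Let $x,y,q$ be integers with
$$x\ge x_0,\qquad |y-8x|\le\varepsilon x,\qquad 0\le q\le \varepsilon x .$$
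Then there are at least $q!\,2^{\varepsilon x}$ minimal surfaces of general type with $\chi=x$, $K^2=y$, irregularity $q$, and pairwise non-isomorphic fundamental groups. In particular,
$$\iota^q(x,y)\ \ge\ \gamma^q(x,y)\ \ge\ q!\;2^{\varepsilon x}.$$

Thus $\iota^0(x,8x)\ge 2^{\varepsilon x}$ for every large $x$. This exceeds all the lower bounds above, including $y^{\sqrt y}$.

**Theorem B.** For all positive integers $x,y$ we have $\iota(x,y)\le (10^4y)^{10^5y}$.

Taking $q=\lfloor\varepsilon x\rfloor$ in Theorem A gives a lower bound of the same order.

**Corollary.** There are constants $c,C>0$ such that, for all large $x$ and all $y$ with $|y-8x|\le\varepsilon x$,
$$y^{cy}\le\gamma(x,y)\le\iota(x,y)\le y^{Cy},\qquad 2^{cy}\le\gamma^0(x,y)\le\iota^0(x,y)\le y^{Cy}.$$

We also find the order of growth inside the class studied in [LP1, LP2]. Let $h_q(x)$ be the number of connected components containing a surface isogenous to a higher product, of unmixed type, with irregularity $q$ and $\chi\le x$.

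**Theorem C.** For fixed $q\geq 0$ and $x\to\infty$,
$$4^{(1-o(1))\sqrt x}\le h_q(x)\le e^{700\sqrt x}.$$

So one has to leave that class to get exponential growth.

For fixed $q$, a factor $\log y$ remains between the exponents in Theorems A and B. Our surfaces are pairwise non-homeomorphic, so we do not address Manetti's question about a fixed topological 4-manifold.

### Methods and credit

For Theorem A we count finite index subgroups of a single group, as Burger, Gelander, Lubotzky and Mozes [BGLM] did for hyperbolic manifolds. In addition we must control $b_1$ and both Chern numbers. We use complete intersections in a product of two surfaces, as in Troncoso–Urzúa [TU], and Persson's double covers with elliptic singularities [Pe].

For Theorem B we recover a surface by linear algebra from a plane model of one curve on it. These plane curves lie in a Severi variety of dimension $O(y)$.

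The lower bound in Theorem C adapts the count of [LP2] to the groups $(\mathbb Z/p)^2$.

## 2. A projective group with many subgroups

Call a group *projective* if it is the fundamental group of a smooth projective variety.

**Proposition 2.1.** There are a projective group $\Pi$ and a constant $\kappa$ with the following property. For all integers $q,k\ge0$, the subgroups of $\Pi$ of index $n=3q+2k+3$ with first Betti number $2q$ fall into at least $q!\,2^k/(\kappa n)$ isomorphism classes.

Let $\mathcal Q$ be the quaternion division algebra over $\mathbb Q$ of discriminant 10. Let $\Lambda$ be a maximal order, $\Lambda^1$ its group of units of norm one, and $\Delta=\Lambda^1/\{\pm1\}$. Put
$$\Pi=\Lambda\rtimes\Lambda^1,$$
where $\Lambda^1$ acts on $\Lambda\cong\mathbb Z^4$ by left multiplication. We use three standard facts on Shimura curves; see [Vo].

1. $\Delta$ is a cocompact Fuchsian group of signature $(0;3,3,3,3)$. Thus $\Delta=\langle c_1,\dots,c_4\mid c_i^3,\ c_1c_2c_3c_4\rangle$.
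2. Conjugation embeds $\Delta$ in the group $\operatorname{Aut}(\Lambda)$ of ring automorphisms, with finite index $\kappa$.
3. $\Pi$ acts holomorphically and properly discontinuously on $\mathbb C^2\times\mathbb H$. The normal subgroup $\Pi(3)=\Lambda\rtimes\{u\in\Lambda^1:u\equiv1 \bmod 3\}$ acts freely. The quotient $W$ is a smooth projective threefold, the universal abelian surface over the level 3 Shimura curve.

*Proof of Proposition 2.1.*

**Step 1: $\Pi$ is projective.** By Serre [Se], the finite group $G=\Pi/\Pi(3)$ acts freely on some simply connected smooth projective variety $W'$. Hence
$$(W\times W')/G=(\mathbb C^2\times\mathbb H\times W')/\Pi$$
is smooth and projective, with fundamental group $\Pi$.

For $\Gamma\subset\Delta$ of index $n$, let $\tilde\Gamma\subset\Lambda^1$ be its preimage. Then $\Pi_\Gamma=\Lambda\rtimes\tilde\Gamma$ has index $n$ in $\Pi$. The kernel $\Lambda\rtimes\{\pm1\}$ of $\Pi_\Gamma\to\Gamma$ has finite abelianization, so
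$$b_1(\Pi_\Gamma)=b_1(\Gamma)=2\,g(\mathbb H/\Gamma).\tag{2.1}$$

**Step 2: given $\Gamma$ of index $n$, at most $\kappa n$ finite index subgroups $\Gamma'$ satisfy $\Pi_{\Gamma'}\cong\Pi_\Gamma$.**

Let $M$ be an abelian normal subgroup of $\Pi_\Gamma$. A cocompact Fuchsian group has no nontrivial abelian normal subgroup, so $M\subset\Lambda\rtimes\{\pm1\}$. Suppose $M$ contains an element $(a,-1)$. Taking commutators with $\Lambda$ shows that $M\supset2\Lambda$. But $2\Lambda$ does not commute with $(a,-1)$, a contradiction. So $\Lambda$ is the largest abelian normal subgroup of $\Pi_\Gamma$.

An isomorphism $\Pi_\Gamma\to\Pi_{\Gamma'}$ therefore restricts to some $\phi\in GL_{\mathbb Z}(\Lambda)$ with $\phi\,\ell(\tilde\Gamma)\,\phi^{-1}=\ell(\tilde\Gamma')$, where $\ell$ denotes left multiplication. The $\mathbb Q$-spans of $\tilde\Gamma$ and $\tilde\Gamma'$ are noncommutative subalgebras of $\mathcal Q$, so both equal $\mathcal Q$. Hence conjugation by $\phi$ induces an automorphism of $\mathcal Q$ carrying $\tilde\Gamma$ to $\tilde\Gamma'$. It preserves $\{u\in\mathcal Q:u\Lambda\subset\Lambda\}=\Lambda$.

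Thus $\Gamma'$ is conjugate to $\Gamma$ in $\operatorname{Aut}(\Lambda)$. There are at most $[\operatorname{Aut}(\Lambda):\Gamma]=\kappa n$ such conjugates.

**Step 3: $\Delta$ has at least $q!\,2^k$ subgroups of index $n$ and genus $q$.**

Put $t=2q+k+1$. Choose a permutation $\pi$ of $\{1,\dots,q\}$. Choose signs $e_1,\dots,e_t$ with $e_i=1$ for $i\le2q$ and for $i=t$. There are $q!\,2^k$ choices in all.

Take symbols $v_0,\dots,v_t,w_1,\dots,w_t$ and identify $w_{2i-1}$ with $w_{2\pi(i)}$ for $1\le i\le q$. The resulting set $\Omega$ has $2t+1-q=n$ elements. Define
$$a=\prod_{i\text{ odd}}(v_{i-1}\ v_i\ w_i)^{e_i},\qquad b=\prod_{i\text{ even}}(v_{i-1}\ v_i\ w_i)^{e_i}.$$
Each is a product of disjoint 3-cycles. The assignment $(c_1,c_2,c_3,c_4)\mapsto(a,a^{-1},b,b^{-1})$ defines a transitive action of $\Delta$ on $\Omega$. Let $\Gamma$ be the stabilizer of $v_0$.

The cover $\mathbb H/\Gamma\to\mathbb H/\Delta=\mathbb P^1$ has degree $n$. It has $2t$ ramification points, each of index 3. Hence $2g-2=-2n+4t$, that is, $g=q$.

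The subgroup $\Gamma$ determines $(\Omega,v_0,a,b)$ up to isomorphism, and this determines our choices, as follows. Starting at $v_0$ and applying $a$ and $b$ alternately, we recover $v_i$ and $w_i$ for $i\le 2q$. This gives $\pi$.

Now let $2q<i<t$ and suppose $v_{i-1}$ is known. Its orbit under $a$ (for $i$ odd) or $b$ (for $i$ even) is $\{v_{i-1},v_i,w_i\}$. The other permutation moves $v_i$ and fixes $w_i$. So we recover $v_i$, $w_i$ and $e_i$.

The proposition follows from the three steps and (2.1). ∎

## 3. Prescribing the fundamental group and both Chern numbers

For a smooth projective surface, write $\sigma=K^2-8\chi=p_1/3$ for the signature.

**Proposition 3.1.** For every projective group $\Pi$ there is an integer $\lambda>0$ with the following property. Let $\Pi'\subset\Pi$ have finite index $n$, and let $x,y$ be integers with
$$|x-\lambda n|\le n,\qquad |y-8x|\le n.$$
Then there is a minimal surface of general type $S$ with $\pi_1(S)\cong\Pi'$, $\chi(S)=x$ and $K_S^2=y$.

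We use the following form of the Lefschetz theorem [GM, Part II, §§1.1–1.2].

**(L)** Let $M$ be a smooth connected quasi-projective variety of dimension at least 3, and let $f:M\to\mathbb P^r$ be a morphism with finite fibres. For a general hyperplane $H$, the set $f^{-1}(H)$ is connected and $\pi_1(f^{-1}(H))\to\pi_1(M)$ is an isomorphism.

**Lemma 3.2.** There is a simply connected smooth projective surface $Z$ with a very ample divisor $B$ such that $B^2=836!$ and $\sigma(Z)=100B^2$.

*Proof.* Embed $Q=\mathbb P^1\times\mathbb P^1$ by $H=\mathcal O(19,22)$, so that $H^2=836$. Take a generic projection $Q\to\mathbb P^2$. Let $Z$ be its Galois closure, that is, the closure in $Q^{836}$ of the set of ordered unramified fibres. Moishezon and Teicher [MT] proved that $Z$ is smooth and, because $\gcd(19,22)=1$, simply connected.

Let $B$ be the pullback of a line, so $B^2=836!$. Each of the 836 projections $Z\to Q$ pulls $H$ back to $B$. Each is therefore given by a base point free subsystem of $|B|$. Together they embed $Z$, so $B$ is very ample.

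The signature is computed in [MT]; here is the calculation in our case. The ramification curve on $Q$ has class $K_Q+3H$. So the branch curve has degree $2426$ and geometric genus $g$ with $g-1=3401$. The number $\varphi$ of its cusps satisfies $e(Q)=3\cdot836+2(g-1)-\varphi$, so $\varphi=9306$. By the genus formula it has $\delta=2926392$ nodes.

The inertia groups of $Z\to\mathbb P^2$ have order 2, 4 and 6 over smooth points, nodes and cusps respectively. Hence
$$\frac{K_Z^2}{B^2}=(1213-3)^2=1464100,\qquad \frac{e(Z)}{B^2}=3+(g-1)+\frac\delta4-\frac\varphi3=731900.$$
Thus $\sigma(Z)=(K_Z^2-2e(Z))/3=100B^2$. ∎

*Proof of Proposition 3.1.*

**Step 1: choices depending only on $\Pi$.** By taking a product with $\mathbb P^3$ and then hyperplane sections, we find a smooth projective threefold $W$ with fundamental group $\Pi$. Let $Y\in|mH|$ be smooth, where $H$ is ample on $W$ and $m\gg0$. Then $\pi_1(Y)=\Pi$ and
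$$3\sigma(Y)=m\,p_1(W)\cdot H-m^3H^3<0.$$
Define $\tau$ by
$$2\sigma(Y)B^2=-13\tau.$$
Since $B^2=836!$, the number $\tau$ is an integer and $\tau\ge8$.

Fix a set $\Sigma\subset Y$ of $3\tau$ points. Let $\beta$ be its blow-up, with total exceptional divisor $E$. Choose a very ample divisor $A$ on $Y$ so positive that

- (i) $\mathcal O(A)\otimes\mathcal I_\Sigma$ is globally generated;
- (ii) $\beta^*(A-K_Y)-8E$ is ample.

We omit pullbacks from the notation. Put $D=A+B$ on $Y\times Z$. Let $X$ be the intersection of two general members of $|D|$, and put $L=4D|_X$. The map $X\to Y$ is surjective, since two ample divisors on $Z$ meet. By (L), it induces an isomorphism on fundamental groups.

We have $D^4=6A^2B^2$ and $p_1(X)=(p_1(Y)+p_1(Z)-2D^2)|_X$. Therefore
$$\sigma(X)=\sigma(Y)B^2+\sigma(Z)A^2-4A^2B^2=\sigma(Y)B^2+96A^2B^2,\qquad L^2=96A^2B^2.$$
A double cover of $X$ branched along a smooth member of $|2L|$ thus has invariants
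$$\chi_0=2\chi(X)+\tfrac12L(K_X+L),\qquad \sigma_0=2\sigma(X)-2L^2=-13\tau.\tag{3.1}$$
Set $\lambda=\chi_0-2\tau$.

**Step 2: passing to a cover.** Let $Y'\to Y$ be the étale cover corresponding to $\Pi'$. Let $\Sigma'\subset Y'$ and $X'\subset Y'\times Z$ be the preimages of $\Sigma$ and $X$. Then $X'$ is connected, $\pi_1(X')=\Pi'$, and $|\Sigma'|=3\tau n$.

Write $u=x-\lambda n$ and $v=y-8x$, and put
$$i=\tau n-7u-v,\qquad j=\tau n+6u+v.$$
Since $|u|,|v|\le n$ and $\tau\ge8$, both numbers are nonnegative. Moreover
$$i+j=2\tau n-u\le3\tau n,\qquad 6i+7j=13\tau n+v.\tag{3.2}$$
Choose $P\subset\Sigma'$ with $|P|=i+j$. For each $p\in P$ choose a point $(p,z_p)\in X'$, and let $\Xi$ be the set of these points. We need two facts.

**(a)** *Sections of $2L$ on $X'$ can have arbitrary simultaneous 6-jets at the points of $\Xi$.*

Ampleness in (ii) persists on the cover. Kodaira vanishing on the blow-up of $\Sigma'$ gives $H^1(Y',\mathcal O(A)\otimes\mathcal I_{\Sigma'}^7)=0$. So sections of $A$, and hence of $8A$, have arbitrary simultaneous 6-jets along $\Sigma'$. Since $B$ is very ample, $8B$ generates 6-jets at each point of $Z$. Sums of products of such sections give arbitrary 6-jets of $8D$ along $\Xi$. Now restrict to $X'$.

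**(b)** *The space $V_1\subset H^0(Y'\times Z,D)$ of sections vanishing on $\Xi$ has no other common zero.*

Let $(p,z)\notin\Xi$. By (i) and the jet statement for $A$, some section $s$ of $A$ vanishes on $P\setminus\{p\}$ but not at $p$. Choose a section $t$ of $B$ with $t(z)\ne0$, and with $t(z_p)=0$ if $p\in P$. Then $st\in V_1$ does not vanish at $(p,z)$.

**Step 3: the surface $S$.** Choose local coordinates $\zeta,\eta$ and a trivialization of $L$ at each point of $\Xi$. By (a), there is $s_0\in H^0(X',2L)$ with 6-jet $\zeta^4+\eta^4$ at $i$ of these points and 6-jet $\zeta^3+\eta^6$ at the other $j$.

Let $V\subset H^0(X',2L)$ be spanned by the restrictions of the sections $s^7t$, with $s\in V_1$ and $t\in H^0(Y'\times Z,D)$. All elements of $V$ have zero 6-jet along $\Xi$. By (b), and because $|D|$ defines a finite morphism, $V$ defines a morphism with finite fibres on $U=X'\setminus\Xi$.

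Let $M$ be the total space of $L|_U$, with tautological section $w$. The linear system $\mathbb C\,(w^2-s_0)+V$ defines a morphism with finite fibres on $M$. Its general member is the part $S^\circ$ over $U$ of the double cover
$$\bar S=\{w^2=s_0+s\}\longrightarrow X',\qquad s\in V\text{ general}.$$
By Bertini's theorem and (L), $S^\circ$ is smooth and connected, and
$$\pi_1(S^\circ)\xrightarrow{\ \sim\ }\pi_1(M)=\pi_1(U)=\pi_1(X').$$

Let $S$ be the minimal resolution of $\bar S$, with induced map $\rho:S\to X'$. The isomorphism above factors through the surjection $\pi_1(S^\circ)\to\pi_1(S)$. Hence $\pi_1(S)\cong\Pi'$.

**Step 4: invariants.** The singularities of $\bar S$ are semi-quasihomogeneous, with principal parts $w^2=\zeta^4+\eta^4$ and $w^2=\zeta^3+\eta^6$. They are therefore simple elliptic, of types $\tilde E_7$ and $\tilde E_8$. Each is resolved by one smooth elliptic curve $E_\xi$, of self-intersection $-2$ and $-1$ respectively, and
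$$K_S=\rho^*(K_{X'}+L)-\sum_{\xi\in\Xi}E_\xi .$$
Compared with a smooth double cover, they lower $(\chi,K^2)$ by $(1,2)$ and $(1,1)$ respectively; see [Pe]. So they raise $\sigma$ by 6 and 7. By (3.1) and (3.2),
$$\chi(S)=n\chi_0-i-j=x,\qquad \sigma(S)=-13\tau n+6i+7j=y-8x.$$
Thus $K_S^2=y$.

**Step 5: minimality.** By adjunction,
$$K_{X'}+L=\big((K_{Y'}+K_Z+4D)+D+D\big)\big|_{X'}.$$
The divisors $K_Y+4A$ and $K_Z+4B$ are base point free, by Kodaira vanishing and Castelnuovo–Mumford regularity. Multiply sections of $K_{Y'}+K_Z+4D$ by sections of $D$ and by elements of $V_1$. The pullbacks of these products vanish on every $E_\xi$, so they give sections of $K_S$.

Outside $\bigcup E_\xi$, these sections have no common zero and define a map with finite fibres. Since $K_S\cdot E_\xi>0$, the divisor $K_S$ is nef and big. So $S$ is minimal of general type.

Finally, the case $n=1$, $u=v=0$ shows that $\lambda=\chi(S)>0$. ∎

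### Proof of Theorem A

Take $\Pi$ and $\kappa$ from Proposition 2.1 and $\lambda$ from Proposition 3.1. Put $\varepsilon=1/(10\lambda)$. Given $x,y,q$ as in the theorem, choose an integer $n\equiv q+1\pmod2$ with
$$x/\lambda\le n<x/\lambda+2.$$
Then $\varepsilon x\le n/10$. For large $x$ we have $|x-\lambda n|\le2\lambda\le n$ and $|y-8x|\le n$. The number $k=(n-3q-3)/2$ is an integer, and $k\ge0.35n-1.5$.

For large $x$, Proposition 2.1 gives at least
$$\frac{q!\,2^k}{\kappa n}\ \ge\ q!\,2^{n/10}\ \ge\ q!\,2^{\varepsilon x}$$
pairwise non-isomorphic subgroups of index $n$ with $b_1=2q$. By Proposition 3.1, each is the fundamental group of a minimal surface of general type with $\chi=x$ and $K^2=y$. That surface has irregularity $b_1/2=q$.

Minimal surfaces in the same connected component of $\mathcal M_{y,x}$ are diffeomorphic. So these surfaces lie in distinct components. ∎

## 4. Proof of Theorem B

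Fix $x,y$ with $\mathcal M_{y,x}\neq\emptyset$. Put
$$P(j)=x+\binom{15j}{2}y,\qquad N=P(1)-1,$$
$$d=1350y,\qquad g=4095y+1,\qquad m=3d+g-1=8145y.$$

### 4.1. A curve that determines the surface

Let $X$ be a canonical model with these invariants, and put $H=15K_X$. Recall that $5K_X$ is very ample [Bo], and that $H^i(X,lK_X)=0$ for $i>0$ and $l\ge2$. In particular $h^0(jH)=P(j)$ for $j\ge1$.

The sheaf $\mathcal O(H)$ is 0-regular with respect to $5K_X$. By Mumford's lemma, $H^0(5lK_X)\otimes H^0(5K_X)\to H^0(5(l+1)K_X)$ is onto for $l\ge3$. So the embedding $X\subset\mathbb P^N$ by $|H|$ is projectively normal.

It follows that $H^1(\mathcal I_X(3))=0$. Also $H^2(\mathcal I_X(2))=H^1(2H)=0$ and $H^3(\mathcal I_X(1))=H^2(H)=0$, and $H^i(\mathcal I_X(4-i))=0$ for $i\geq4$. Thus $\mathcal I_X$ is 4-regular. If $I$ is the homogeneous ideal of $X$, then by [EG]:

$$I_{\ge4}\text{ is generated by quartics, and their relations are generated by linear ones.}\tag{4.1}$$

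Let $C\in|6H|$ be general and put $L=H|_C$. Then $C$ is smooth and connected of genus $g$, and $\deg L=d$. By duality $H^1(X,-5H)=0$, so $H^0(X,H)=H^0(C,L)$. Moreover $H^0(X,jH)$ injects into $H^0(C,L^j)$ for $j\le5$. Writing
$$\mu_j:\operatorname{Sym}^jH^0(C,L)\to H^0(C,L^j),$$
we obtain
$$h^0(L)=N+1,\qquad \operatorname{rank}\mu_4=P(4),\qquad\operatorname{rank}\mu_5=P(5),\tag{4.2}$$
and $\ker\mu_j=I_j$ for $j=4,5$.

A general linear projection maps $C$ birationally onto a nodal plane curve of degree $d$. We call an equation of such a plane curve a *plane equation for $X$*.

### 4.2. Two degree estimates

Let $R=\mathbb C[z_0,z_1,z_2]$. Let $V^\circ\subset R_d$ be the locally closed set of equations of irreducible nodal curves of geometric genus $g$, and let $V$ be its closure. This is the affine cone over a Severi variety. It has pure dimension $m+1$. Its degree is the number $N_{d,g}$ of such curves through $m$ general points.

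**Lemma 4.1.** $N_{d,g}\le m^{6m}$.

*Proof.* We use the Brugallé–Mikhalkin formula in the form given in [FM, §1]:
$$N_{d,g}=\sum_{\mathcal D}\nu(\mathcal D)\prod_{e}w(e)^2 .$$
Here $\mathcal D$ runs over connected multigraphs on $\{1,\dots,d\}$ with $d+g-1$ edges. Each edge $e$ is directed towards its larger endpoint and has a positive integer weight $w(e)$. At each vertex, the outgoing weight minus the incoming weight is at most 1. The number $\nu(\mathcal D)$ counts certain linear orders, up to equivalence, on a set of $m$ elements.

Summing the vertex inequalities over an initial segment shows that $w(e)\le d$. So there are at most $d^{3(d+g-1)}$ diagrams, and
$$N_{d,g}\le d^{5(d+g-1)}\,m!\le m^{6m}.\qquad∎$$

**Lemma 4.2** (cf. [HS]). Let $V'$ be an affine algebraic set of dimension at most $e$ whose components have degrees summing to $\delta$. Let $W\subset V'$ be cut out by any family of polynomials of degree at most $D$, where $D\geq1$. Then $W$ has at most $\delta D^e$ irreducible components.

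*Proof.* We may assume $V'$ irreducible. If all the polynomials vanish on $V'$, we are done. Otherwise intersect with one that does not. By Bézout's theorem the intersection has total degree at most $\delta D$, and its dimension is at most $e-1$. Apply induction on $e$. ∎

### 4.3. Equations for condition (4.2)

For $F\in V^\circ$, let $C_F$ be the normalization of $\{F=0\}$ and let $L_F$ be the pullback of $\mathcal O(1)$. Let $T\subset V^\circ$ be the set of $F$ for which $(C_F,L_F)$ satisfies (4.2).

**Lemma 4.3.** $T$ is locally closed and has at most $m^{12m}$ irreducible components.

*Proof.* Put $F_i=\partial F/\partial z_i$. The form $F_0$ is nonzero modulo $F$, because $F$ is irreducible of degree greater than 1.

At a smooth point of the plane curve, the $F_i$ generate the unit ideal. At a node, with local ring $(\mathcal O,\mathfrak m)$, they generate $\mathfrak m$. A rational function $s$ satisfies $s\mathfrak m\subset\mathcal O$ exactly when it is regular on both branches. Hence a rational section $s$ of $\mathcal O(1)$ lies in $H^0(C_F,L_F)$ if and only if each $sF_i$ is the restriction of a form $G_i\in R_d$.

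Consider the linear map
$$\Phi(F):R_d^3\oplus R_{d-1}^2\to R_{2d-1}^2,\qquad (G_0,G_1,G_2,U_1,U_2)\mapsto(G_0F_i-G_iF_0-U_iF)_{i=1,2}.$$
Its matrix entries are linear in $F$. By the previous paragraph, taking $G_0/F_0$ defines a surjection
$$\ker\Phi(F)\to H^0(C_F,L_F).$$
Its kernel is given by $G_0,G_1,G_2\in\mathbb CF$ and has dimension 3. So $h^0(L_F)=N+1$ is equivalent to $\operatorname{rank}\Phi(F)=r$, for a fixed integer $r\le2\dim R_{2d-1}\le5d^2$.

Each choice of $r$ rows and $r+1$ columns of $\Phi(F)$ gives a *Cramer vector*. It is supported on these columns, and its entries are the signed $r\times r$ minors. When the rank is $r$, the Cramer vectors span the kernel. Let $G^\alpha(F)\in R_d$ be their $G_0$-components. The coefficients of $G^\alpha(F)$ are polynomials of degree at most $r$ in $F$.

For $j=4,5$, let $\Psi_j(F)$ be the matrix whose columns are the following elements of $R_{jd}$:

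- all products of $j$ of the forms $G^\alpha(F)$;
- all products of $F$ with a monomial of degree $(j-1)d$.

Multiplication by $F_0^j$ is injective on rational sections. So for $F\in V^\circ$ with $\operatorname{rank}\Phi(F)=r$,
$$\operatorname{rank}\Psi_j(F)=\operatorname{rank}\mu_j+\dim R_{(j-1)d}.$$

Define a closed subset $W\subset V$ by
$$\operatorname{rank}\Phi(F)\le r,\qquad \operatorname{rank}\Psi_j(F)\le P(j)+\dim R_{(j-1)d}\quad(j=4,5).$$
Then $T$ is the subset of $W\cap V^\circ$ where all three are equalities. So $T$ is open in $W$.

The three matrices have at most $\dim R_{5d}\le13d^2$ rows. Their entries have degree at most $25d^2$. So $W$ is cut out in $V$ by minors of degree at most $325d^4\le m^5$. By Lemmas 4.1 and 4.2, $W$ has at most $m^{6m}\cdot m^{5(m+1)}\le m^{12m}$ components. The same bound holds for its open subset $T$. ∎

### 4.4. Reconstructing the surfaces in families

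Give $T$ its reduced structure. For $F\in T$, let $X_F\subset\mathbb P^N$ be the scheme defined by the quartics in $\ker\mu_4$. Its isomorphism class does not depend on the basis of $H^0(L_F)$. If $F_*$ is a plane equation for a canonical model $X$, then $F_*\in T$ and $X_{F_*}\cong X$, by §4.1.

**Lemma 4.4.** On a Zariski neighbourhood of such an $F_*$ in $T$, the $X_F$ form a flat family of canonical models with invariants $x,y$.

*Proof.* The map $\Phi$ has constant rank on $T$, so its kernel is a vector bundle. Near $F_*$ we can therefore choose forms $G^{(0)},\dots,G^{(N)}\in R_d$, depending regularly on $F$, such that the $G^{(i)}/F_0$ are a basis of $H^0(L_F)$.

Let $\mathsf S=\mathbb C[t_0,\dots,t_N]$. For $j=4,5$, the substitution $t_i\mapsto G^{(i)}$ maps $\mathsf S_j\otimes\mathcal O_T$ to the vector bundle with fibres $R_{jd}/FR_{(j-1)d}$. This map has constant rank $P(j)$. So its kernel $\mathcal J_j$ is a subbundle, with fibres $\ker\mu_j$. The subbundle $\mathcal J_4$ defines a projective family with fibres $X_F$.

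By (4.1), the multiplication map $\mathsf S_1\otimes\mathcal J_4\to\mathcal J_5$ is onto at $F_*$. Hence it is onto nearby, and its kernel is a subbundle there. So every linear relation among the quartics at $F_*$ lifts to the family. By (4.1) again, all relations lift.

By the relation criterion for flatness, the family is flat along the fibre over $F_*$. By openness of flatness and properness, it is flat over a neighbourhood of $F_*$.

In a flat projective family, being a connected surface with only rational double points and ample canonical sheaf is an open condition. On that open set, $\chi$ and $K^2$ are locally constant. ∎

Let $T'\subset T$ be the union of these neighbourhoods, over all plane equations of all $X$. The classifying morphisms $F\mapsto[X_F]$ agree on overlaps. They define a surjective morphism $T'\to\mathcal M_{y,x}$. Since $T'$ is open in $T$, Lemma 4.3 gives
$$\iota(x,y)\le m^{12m}=(8145y)^{97740y}\le(10^4y)^{10^5y}.$$
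This proves Theorem B. ∎

## 5. Proof of Theorem C

We recall the theory of [C00, C03]; see also [LP1, §2] and [LP2, §2].

A surface isogenous to a higher product of unmixed type has a unique minimal realization $(C_1\times C_2)/G$. Here $G$ acts faithfully on each curve $C_i$, of genus at least 2, and freely on the product. The action on $C_i$ is described by a generating tuple
$$(a_1,b_1,\dots,a_{g_i'},b_{g_i'};\,c_1,\dots,c_{r_i}),\qquad c_l\neq1,\qquad c_1\cdots c_{r_i}\prod_l[a_l,b_l]=1.$$
Put $\theta_i=2g_i'-2+\sum_l(1-1/\operatorname{ord}c_l)$. Then
$$q=g_1'+g_2',\qquad 4\chi=|G|\,\theta_1\theta_2.$$
Two such surfaces lie in the same connected component exactly when their pairs of actions have the same oriented topological type, up to an isomorphism of the groups and an exchange of the factors.

**Lower bound.** Let $p\ge5$ be prime and let $G=\mathbb F_p^2$. For $C_1$ take $g_1'=0$ and the tuple $(e_1,e_2,-e_1-e_2)$. The vectors outside the three lines spanned by these elements form $s=(p-1)(p-2)/2$ pairs $\pm v$. Fix a basis $u_1,u_2$ of $G$ among these vectors.

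Choose any multiset $\{\pm v_1,\dots,\pm v_s\}$ of $s$ such pairs. For $C_2$ take $g_2'=q$ and the tuple
$$(0,\dots,0;\ u_1,-u_1,u_2,-u_2,v_1,-v_1,\dots,v_s,-v_s).$$
No nonzero element of $G$ has fixed points on both curves. So we obtain a surface isogenous to a product, with irregularity $q$ and
$$\chi=\frac{p^2}{4}\Big(1-\frac3p\Big)\Big(2q-2+(2s+4)\Big(1-\frac1p\Big)\Big)=(1+o(1))\frac{p^4}4 .$$

The factors cannot be exchanged, since they have different numbers of branch points. So the connected component determines the multiset of local monodromies of $C_2$ up to $GL_2(\mathbb F_p)$. We obtain at least
$$p^{-4}\binom{2s-1}{s}=2^{(1-o(1))p^2}$$
components.

Take the largest prime $p$ for which $\chi\le x$. By the prime number theorem, $p^2=(2-o(1))\sqrt x$. This gives the lower bound.

**Upper bound.** Suppose $\chi\le x$. Hurwitz's bound gives $\theta_i\ge1/42$. Hence $|G|\theta_i\le168x$ and $r_i\le2\theta_i+4\le170\,\theta_i$. It follows that
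$$|G|\le7056x,\qquad r_i|G|\le169^2x.$$

By Pyber's theorem [Py], there are at most $\exp(O(\log^3x))$ groups of order at most $7056x$. For fixed $q$ and $G$, there are polynomially many choices of the $g_i'$, the $r_i$ and the elements $a_l,b_l$.

Fix a total order on $G$. The Hurwitz move
$$(c_l,c_{l+1})\mapsto(c_{l+1},\,c_{l+1}^{-1}c_lc_{l+1})$$
preserves the topological type of the action. If $c_l>c_{l+1}$, it lowers the tuple lexicographically. So we may assume $c_1\le\dots\le c_{r_i}$. The number of such tuples is at most
$$\binom{|G|+r_i}{r_i}=\sum_k\binom{|G|}k\binom{r_i}k\le\sum_k\frac{(r_i|G|)^k}{k!^2}\le e^{2\sqrt{r_i|G|}}\le e^{338\sqrt x}.$$
Multiplying the bounds for the two curves gives
$$h_q(x)\le\exp\big(676\sqrt x+O_q(\log^3x)\big).$$
This is at most $e^{700\sqrt x}$ for large $x$. ∎
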